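\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\dis}{\operatorname{dis}}

\title{Disjoint edges and multiple crossings in topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a dense topological graph has polynomially many pairwise disjoint edges if its independent edges cross at most once, however its adjacent edges cross.
When only crossings of adjacent edges are forbidden, we show that the extremal number for $k$ pairwise disjoint edges is a Tur\'an number.
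\end{abstract}

\maketitle

\section{Introduction}

Let $K_n$ be drawn in the plane with straight edges. Pairing up the vertices from left to right gives $\lfloor n/2\rfloor$ pairwise disjoint edges.
For curved edges no such statement holds: Pach and T\'oth \cite{PT05} drew $K_n$ so that any two edges cross once or twice.
It is therefore customary to consider \emph{simple} drawings, which satisfy two different conditions.
Following Weinberger and Zeng \cite{WZ26}, call a drawing \emph{adjacent-simple} if edges with a common endpoint do not cross, and \emph{separate-simple} if edges without a common endpoint cross at most once.

Suk \cite{Suk13} proved that a simple drawing of $K_n$ has $\Omega(n^{1/3})$ pairwise disjoint edges, and Aichholzer, Garc\'ia, Tejel, Vogtenhuber and Weinberger \cite{AGTVW24} obtained $\Omega(n^{1/2})$.
Weinberger and Zeng \cite[Theorem 1]{WZ26} showed that either condition alone forces the number of pairwise disjoint edges to tend to infinity with $n$. This leaves the following question.

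\begin{question}\label{question}
Does one of the two conditions alone force polynomially many pairwise disjoint edges in $K_n$? Does it do so in every dense graph?
\end{question}

For simple drawings of arbitrary graphs, Pach and T\'oth \cite{PT05} bounded the number of edges by $n(\log n)^{O(k)}$ when no $k$ edges are pairwise disjoint.
Fox, Pach and Suk \cite{FPS24} improved this to $n(\log n)^{O(\log k)}$, which gives $n^{\Omega(1/\log\log n)}$ pairwise disjoint edges in a dense graph.
Their main tool is a regularity lemma for curves that meet pairwise at most once. It does not apply to the edge set of a separate-simple drawing, in which the edges at a vertex may cross arbitrarily often.

Our main result holds for all drawings. It asks only that a small proportion of the pairs of edges cross more than once.

\begin{theorem}\label{main}
There are constants $c>0$ and $D_0$ such that the following holds whenever $D_0\le D\le n$.
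Let $G$ be a topological graph with $n$ vertices and at least $n^2/D^{c}$ edges, in which at most $n^4/D$ pairs of edges cross more than once.
Then $G$ has at least $D^{c}$ pairwise disjoint edges.
\end{theorem}

At most $n^3$ pairs of edges are adjacent. Taking $D=n$, we obtain a positive answer to both parts of Question \ref{question} for separate-simple drawings.

\begin{corollary}\label{separate}
For large $n$, every separate-simple topological graph with $n$ vertices and at least $n^{2-c}$ edges has at least $n^{c}$ pairwise disjoint edges. In particular this holds for every separate-simple drawing of $K_n$.
\end{corollary}

Taking $D=k^C$ with $C$ large, we see that drawings like that of Pach and T\'oth need a positive proportion of multiply crossing pairs.

\begin{corollary}
There is a constant $C$ such that, for $k\ge2$ and $n\ge k^C$, every drawing of $K_n$ without $k$ pairwise disjoint edges has more than $n^4/k^C$ pairs of edges that cross more than once.
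\end{corollary}

For adjacent-simple drawings the second part of Question \ref{question} has a negative answer.
For $k\ge 2$, let $r(k)$ be the largest $r$ such that $K_r$ has an adjacent-simple drawing without $k$ pairwise disjoint edges. It is finite by the theorem of Weinberger and Zeng, and clearly $r(k)\ge 2k-1$.
Let $t_r(n)$ be the number of edges of the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible.

\begin{theorem}\label{turan}
For all $k\ge 2$ and $n\ge1$, the maximum number of edges in an adjacent-simple topological graph with $n$ vertices and no $k$ pairwise disjoint edges is $t_{r(k)}(n)$.
\end{theorem}

A simple drawing without two disjoint edges is a \emph{thrackle}. Lov\'asz, Pach and Szegedy \cite{LPS97} proved that thrackles have linearly many edges. If independent edges are allowed to cross twice, the extremal number becomes quadratic, and we can compute it.

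\begin{corollary}\label{thrackle}
The maximum number of edges in a topological graph on $n$ vertices in which two edges cross if and only if they are independent is $\lfloor n^2/3\rfloor$.
It is attained by a drawing in which no two edges cross more than twice.
\end{corollary}

As in \cite{FPS24}, the proof of Theorem \ref{main} repeatedly splits a set of edges into two sets that avoid each other.
To obtain a polynomial bound, each split may cost only a constant factor. This is ensured by Proposition \ref{density}, a robust form of the parity obstruction for bipartite graphs used in \cite{LPS97,PT05}.
To deal with multiple crossings, we apply the regularity lemma only to random samples of edges, and we allow the two sets to meet in a small proportion of pairs.

The exponent $c$ given by the proof is very small, and we have made no attempt to optimize it.
We do not settle the first part of Question \ref{question} for adjacent-simple drawings. It amounts to asking whether $r(k)$ is bounded by a polynomial in $k$.

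\section{Preliminaries}

\subsection{Topological graphs}

A \emph{topological graph}, or a \emph{drawing}, is a finite graph without loops or parallel edges whose vertices are distinct points of the plane and whose edges are simple arcs with no vertex in their interior.
Two edges have finitely many common interior points, and they cross properly at each of them.
We may assume that the edges are polygonal and that no three of them have a common interior point, since this can be arranged without changing the number of crossings of any pair.

Two edges are \emph{adjacent} if they share an endpoint, and \emph{independent} otherwise. They \emph{meet} if they have a common point, possibly an endpoint, and are \emph{disjoint} otherwise.

\begin{definition}
An ordered pair of edges is \emph{irregular} if the two edges are equal, are adjacent, or cross more than once. Otherwise it is \emph{regular}.
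For a non-empty set $E$ of edges, $\irr(E)$ and $\dis(E)$ denote the proportions of the pairs in $E\times E$ that are irregular and disjoint, respectively.
\end{definition}

\subsection{Pseudo-segments}

A finite family of simple arcs is a family of \emph{pseudo-segments} if any two of them are disjoint or have a single common point, at which they cross.
Two subfamilies form a \emph{homogeneous pair} if every arc of the first crosses every arc of the second, or no arc of the first crosses an arc of the second.
We use the regularity lemma of Fox, Pach and Suk in the following form.

\begin{theorem}[\cite{FPS24}]\label{regularity}
For every $\eps>0$ there is $K$ such that every family $\mathcal F$ of pseudo-segments has a partition into at most $K$ parts with the following property.
All but at most $\eps|\mathcal F|^2$ pairs of members of $\mathcal F$ lie in two distinct parts that form a homogeneous pair.
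\end{theorem}

\begin{corollary}\label{empty pair}
For every $\delta>0$ there is $s\in(0,1]$ such that the following holds.
Let a family of $2m$ pseudo-segments be split into two sets $\mathcal R,\mathcal B$ of size $m$, and suppose that at least $\delta m^2$ pairs in $\mathcal R\times\mathcal B$ are disjoint.
Then there are $\mathcal R'\subseteq\mathcal R$ and $\mathcal B'\subseteq\mathcal B$, each of size at least $sm$, such that all pairs in $\mathcal R'\times\mathcal B'$ are disjoint.
\end{corollary}

\begin{proof}
Apply Theorem \ref{regularity} with $\eps=\delta/8$. For some homogeneous pair of parts $(\mathcal P,\mathcal Q)$, the set $(\mathcal R\cap\mathcal P)\times(\mathcal B\cap\mathcal Q)$ contains at least $\delta m^2/(2K^2)$ disjoint pairs. So all its pairs are disjoint, and both factors have size at least $\delta m/(2K^2)$.
\end{proof}

Pach and T\'oth \cite{PT06} showed that some bipartite graph is not the crossing pattern between two subfamilies of a family of pseudo-segments. (By Corollary \ref{empty pair}, a large random bipartite graph is an example.)
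Thus these crossing patterns have bounded VC-dimension, and the Sauer--Shelah lemma gives the following.

\begin{lemma}\label{traces}
There is a constant $d$ such that, if $z_1,\dots,z_L$ are members of a family of pseudo-segments, then the set $\{i: x\text{ crosses }z_i\}$ takes at most $(L+1)^d$ values as $x$ ranges over the other members. \qed
\end{lemma}

\subsection{Parity of crossings}

We recall the parity theorem of van Kampen \cite{vK33} for $K_{3,3}$.
Call two index pairs $(i,j),(i',j')\in\{1,2,3\}^2$ \emph{independent} if $i\ne i'$ and $j\ne j'$. There are $18$ unordered pairs of this kind.

\begin{theorem}\label{van Kampen}
Let $s_1,s_2,s_3,t_1,t_2,t_3$ be points of the plane, and let $P_{ij}$ be a polygonal path from $s_i$ to $t_j$.
Suppose that paths with independent indices meet only in proper crossings. Then the total number of these crossings, over the $18$ pairs and counted with multiplicity, is odd.
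\end{theorem}

The paths need not be simple, and paths whose indices are not independent may overlap. Indeed, a small perturbation gives a drawing of $K_{3,3}$ in general position with the same count.

\subsection{Balanced graphs}

Let $0<\rho\le 1/2$. For a bipartite graph $H=(A,B,E)$ with $E\ne\emptyset$, put
\[\varphi(H)=\frac{|E|}{(|A||B|)^{1-\rho}}.\]
We say that $H$ is \emph{$\rho$-balanced} if, for all $S\subseteq A$ and $T\subseteq B$, the number of edges between $S$ and $T$ is at most
\[\left(\frac{|S|}{|A|}\cdot\frac{|T|}{|B|}\right)^{1-\rho}|E|.\]

\begin{observation}\label{balanced}
Since $|E|\le|A||B|$, we have $|E|\ge\varphi(H)^{1/\rho}$.
Moreover, $H$ has a $\rho$-balanced subgraph $H'$ with $\varphi(H')\ge\varphi(H)$, namely an induced subgraph on which $\varphi$ is largest.
\end{observation}

\section{Reductions by sampling}

If few pairs of edges are irregular, then a random sample of moderate size is a family of pseudo-segments. In this section we use this to transfer Lemma \ref{traces} and Corollary \ref{empty pair} to sets of edges with few irregular pairs.

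For two arcs $x,z$, put $\chi(x,z)=1$ if they meet and $\chi(x,z)=0$ otherwise.
Let $\nu$ be a finitely supported probability measure on subarcs of the edges of a topological graph.
We write $\irr(\nu)$ for the probability that two arcs drawn independently from $\nu$ lie on an irregular pair of edges.
The \emph{distance} between two arcs $x,y$ is
\[\nu\{z:\chi(x,z)\ne\chi(y,z)\}.\]

\begin{lemma}\label{centres}
For every $\eps\in(0,1)$ there are an integer $m$ and $\beta_1>0$ with the following property.
If $\irr(\nu)\le\beta_1$, then there are at most $m$ arcs, called \emph{centres}, such that the arcs at distance more than $\eps$ from every centre have total measure at most $\eps$.
\end{lemma}

\begin{proof}
Choose $m$ so large that $L=\lceil 2\eps^{-1}\ln(m+1)\rceil$ satisfies $(L+1)^d\le m$. Then choose $\beta_1$ with $(m+1+L)^2\beta_1<\eps^m/2$.

Suppose that there are no such centres, and draw $x_0,\dots,x_m,z_1,\dots,z_L$ independently from $\nu$.
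Given $x_0,\dots,x_{i-1}$, the arc $x_i$ is at distance more than $\eps$ from all of them with probability more than $\eps$.
So with probability at least $\eps^m$ the arcs $x_i$ are pairwise at distance more than $\eps$.
Given such arcs, the probability that some two of them meet the same set of arcs $z_l$ is at most $\binom{m+1}2e^{-\eps L}\le1/2$.

By the choice of $\beta_1$, there is an outcome in which the $m+1$ sets $\{l: x_i\text{ meets }z_l\}$ are distinct and no two of the sampled arcs lie on an irregular pair of edges. This contradicts Lemma \ref{traces}.
\end{proof}

The next proof uses the fingerprint argument of Kleitman and Winston \cite{KW82}, in the way Blais and Seth \cite{BS23} use it to test for large cliques.

\begin{lemma}\label{split}
For every $\delta>0$ there are $\sigma\in(0,1/2]$ and $\beta_2>0$ such that the following holds for $0<\beta\le\beta_2$.
Let $E$ be a set of edges with $\irr(E)\le\beta$ and $\dis(E)\ge\delta$.
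Then there are $E',E''\subseteq E$, each of size at least $\sigma|E|$, such that every edge of $E'$ meets at most $\beta^{1/7}|E|$ edges of $E''$.
\end{lemma}

\begin{proof}
Let $s$ be given by Corollary \ref{empty pair} for $\delta/2$. Put $\sigma=s/4$, $m=\lfloor\beta^{-1/3}\rfloor$ and $\eta=\beta^{1/7}$.
Choose $\beta_2$ so that for all $\beta\le\beta_2$ we have
\begin{equation}\label{small}
2m^2\beta\le\delta/4,\qquad 1/\eta\le sm/2,\qquad 2(m+1)^{1/\eta}e^{-s^2m/8}<\delta/4.
\end{equation}

Draw $r_1,\dots,r_m,b_1,\dots,b_m$ independently and uniformly from $E$.
The expected number of disjoint pairs $(r_i,b_j)$ is at least $\delta m^2$, so with probability at least $\delta/2$ there are at least $\delta m^2/2$ of them.
Call the sample \emph{successful} if this happens and no two of its $2m$ terms form an irregular pair. By \eqref{small}, the sample is successful with probability at least $\delta/4$.

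For $I\subseteq\{1,\dots,m\}$ define
\begin{align*}
Y_I&=\{e\in E: e\text{ is disjoint from }r_i\text{ for all }i\in I\},\\
X_I&=\{e\in E: e\text{ meets at most }\eta|E|\text{ edges of }Y_I\}.
\end{align*}
Call $I$ \emph{misleading} if one of the following holds:
\begin{itemize}
\item $|X_I|<\sigma|E|$, but $r_i\in X_I$ for at least $sm/2$ indices $i\notin I$;
\item $|Y_I|<\sigma|E|$, but $b_j\in Y_I$ for at least $sm/2$ indices $j$.
\end{itemize}
The sets $X_I$ and $Y_I$ depend only on the edges $r_i$ with $i\in I$. Conditioning on these edges and applying Hoeffding's inequality, we see that a given $I$ is misleading with probability at most $2e^{-s^2m/8}$.
By \eqref{small}, we can fix a successful sample for which no set of size at most $1/\eta$ is misleading.

Corollary \ref{empty pair} gives index sets $P,Q$ of size at least $sm$ such that $r_i$ and $b_j$ are disjoint for all $i\in P$ and $j\in Q$.
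Start with $I=\emptyset$, and as long as some $i\in P$ has $r_i\notin X_I$, add it to $I$.
Each step removes more than $\eta|E|$ edges from $Y_I$, so the process stops with $|I|\le1/\eta\le sm/2$.
At that point $r_i\in X_I$ for all $i\in P$. Also $b_j\in Y_I$ for all $j\in Q$, because $I\subseteq P$.
As $I$ is not misleading, the sets $E'=X_I$ and $E''=Y_I$ both have size at least $\sigma|E|$.
\end{proof}

\section{Bounds on disjoint pairs of edges}

\begin{proposition}\label{density}
There are constants $\rho\in(0,1/2]$ and $\delta>0$ such that every $\rho$-balanced bipartite topological graph $(A,B,E)$ with $\irr(E)\le\delta$ satisfies $\dis(E)\ge\delta$.
\end{proposition}

The graph need not contain $K_{3,3}$. Instead, we will group its vertices into boundedly many cells and apply Theorem \ref{van Kampen} with cells in the role of vertices.

\begin{proof}
Put $\eps=10^{-9}$, let $m$ and $\beta_1$ be given by Lemma \ref{centres}, and put $M=m(1+1/\eps)$.
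Choose $\rho\in(0,1/2]$ and $\delta>0$ such that
\[(4M^2)^{2\rho}\le2\qquad\text{and}\qquad 8\delta\le\min(\beta_1,\eps^2).\]
Suppose that $(A,B,E)$ is $\rho$-balanced, that $\irr(E)\le\delta$ and that $\dis(E)<\delta$.

\smallskip
\emph{Tethers.}
All but a proportion $2\delta$ of the pairs in $E\times E$ are regular and cross.
So there is an edge $g\in E$ such that the set $E_0$ of edges in $E$ that are independent of $g$ and cross it exactly once has size at least $(1-2\delta)|E|$.
In particular $|E_0|\ge|E|/2$ and $\irr(E_0)\le4\delta$.

For each endpoint $u$ of an edge of $E_0$, choose one edge of $E_0$ at $u$. Its subarc $\gamma_u$ from $u$ to $g$ is the \emph{tether} of $u$.
The \emph{arcs of} an edge $e=uw\in E_0$ are $e$, $\gamma_u$ and $\gamma_w$. Each of them has exactly one point on $g$, which we call its \emph{foot}.
Let $\nu$ be the law of the arc obtained by taking a uniformly random $e\in E_0$ and then one of its three arcs uniformly at random.

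We can choose the tethers so that $\irr(\nu)\le8\delta$.
To see this, choose them independently and uniformly at random, and then draw two arcs from $\nu$, coming from edges $e$ and $f$.
If the tethers were chosen afresh for each of the two draws, the edges containing the two arcs would be independent and uniform in $E_0$.
The two experiments can be coupled so that they agree unless $e$ and $f$ share an endpoint.
Hence the expectation of $\irr(\nu)$ is at most $2\irr(E_0)\le8\delta$. We fix tethers with $\irr(\nu)\le 8\delta$.

\smallskip
\emph{Cells.}
Two arcs with the same foot lie on the same edge. So the arcs with a given foot have total measure at most $\sqrt{8\delta}\le\eps$.
We can therefore partition $g$ into at most $1+1/\eps$ intervals such that, for each interval, the arcs with their foot in it have measure at most $2\eps$.

Take centres for $\nu$ as in Lemma \ref{centres}.
If $\gamma_u$ is at distance at most $\eps$ from some centre, label $u$ by one such centre and by the interval containing the foot of $\gamma_u$.
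A \emph{cell} is the set of all vertices of $A$, or of $B$, with a given label. Each side has at most $M$ cells. We write $c(S)$ and $J(S)$ for the centre and the interval of a cell $S$.

Let $E_1$ be the set of edges of $E_0$ whose two endpoints are labelled. Then
\[|E_1|\ge(1-3\eps)|E_0|\ge\tfrac34|E|.\]
Call a pair $(e,f)\in E_1\times E_1$ \emph{good} if the following conditions hold, and \emph{bad} otherwise.
\begin{enumerate}
\item Every arc of $e$ and every arc of $f$ lie on a regular pair of edges.
\item The edges $e$ and $f$ cross.
\item No interval contains both the foot of an arc of $e$ and the foot of an arc of $f$.
\item If $u$ is an endpoint of one of $e,f$, lying in the cell $S$, and $z$ is an arc of the other, then $\chi(\gamma_u,z)=\chi(c(S),z)$.
\end{enumerate}
Conditions (1) and (2) fail for at most $72\delta|E_0|^2$ and $8\delta|E_0|^2$ pairs, respectively.
For the other two, note that a set of arcs of measure $\mu$ contains an arc of $f$ for at most $3\mu|E_0|$ edges $f\in E_0$.
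So (3) fails for at most $3\cdot3\cdot2\eps|E_0|^2$ pairs, and (4) fails for at most $4\cdot3\eps|E_0|^2$ pairs.
Since $80\delta\le\eps$, there are at most $31\eps|E|^2$ bad pairs.

\begin{claim}
There are cells $S_1,S_2,S_3\subseteq A$ and $T_1,T_2,T_3\subseteq B$, and edges $e_{ij}\in E_1$ between $S_i$ and $T_j$, such that $(e_{ij},e_{i'j'})$ is good whenever $(i,j)$ and $(i',j')$ are independent.
\end{claim}

\begin{proof}
For cells $S\subseteq A$ and $T\subseteq B$, put $p(S)=|S|/|A|$ and $q(T)=|T|/|B|$. Let $\pi(S,T)|E|$ be the number of edges of $E_1$ between $S$ and $T$.
The numbers $\pi(S,T)$ add up to at least $3/4$, and those smaller than $1/(4M^2)$ add up to at most $1/4$.
For the remaining pairs of cells, the fact that the graph is $\rho$-balanced gives
\[p(S)q(T)\ge\pi(S,T)^{1/(1-\rho)}\ge\pi(S,T)^{1+2\rho}\ge\tfrac12\pi(S,T).\]
Hence the function $W(S,T)=\min\{1,\pi(S,T)/(p(S)q(T))\}$ satisfies
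\[\sum_{S,T}p(S)q(T)W(S,T)\ge\tfrac14.\]
Regard the unlabelled vertices of each side, if there are any, as one more cell, on which $W$ vanishes. Then $p$ and $q$ are probability distributions.

Draw $S_1,S_2,S_3$ from $p$ and $T_1,T_2,T_3$ from $q$, all independently.
Then, independently for each $(i,j)$, with probability $W(S_i,T_j)$ let $e_{ij}$ be a uniformly random edge of $E_1$ between $S_i$ and $T_j$. Otherwise leave $e_{ij}$ undefined.
By two applications of Jensen's inequality, all nine edges are defined with probability
\[\mathbb E\prod_{i,j}W(S_i,T_j)\ge\bigl(\mathbb E\,W(S_1,T_1)\bigr)^9\ge4^{-9}.\]

On the other hand, the definition of $W$ shows that $e_{ij}$ equals any given edge with probability at most $1/|E|$.
If $(i,j)$ and $(i',j')$ are independent, then $e_{ij}$ and $e_{i'j'}$ are independent random variables. So they are defined and form a bad pair with probability at most $31\eps$.
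The claim follows because $18\cdot31\eps<4^{-9}$.
\end{proof}

\emph{Counting crossings.}
Take cells and edges as in the claim, and choose points $s_i\in J(S_i)$ and $t_j\in J(T_j)$.
Let $a_{ij}$ and $b_{ij}$ be the tethers of the endpoints of $e_{ij}$ in $S_i$ and in $T_j$.
Let $P_{ij}$ be the path that runs in $J(S_i)$ from $s_i$ to the foot of $a_{ij}$, follows $a_{ij}$, $e_{ij}$ and $b_{ij}$, and then runs in $J(T_j)$ to $t_j$.

Consider two paths with independent indices. By (3) they have no common point on $g$.
By (1) they meet only in proper crossings, and the number of these is the sum of $\chi(x,z)$ over the three arcs $x$ of one edge and the three arcs $z$ of the other.
So the total in Theorem \ref{van Kampen} is
\begin{multline*}
\sum_{i<i'}\chi(e_{ij},e_{i'j'})+\sum_{i<i'}\chi(a_{ij},a_{i'j'})+\sum_{j<j'}\chi(b_{ij},b_{i'j'})\\
+\sum\chi(a_{ij},e_{i'j'})+\sum\chi(a_{ij},b_{i'j'})+\sum\chi(b_{ij},e_{i'j'}),
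\end{multline*}
where each sum is over all $i,j,i',j'$ with $i\ne i'$ and $j\ne j'$, subject to the restriction shown.

By (2), the first sum equals $18$.
Let $z$ be an arc of $e_{i'j'}$ and let $i\ne i'$. By (4), we have $\chi(a_{ij},z)=\chi(c(S_i),z)$ for both values of $j\ne j'$.
So the terms of the second, fourth and fifth sums come in equal pairs.
In the same way, for $j\neq j'$ we have $\chi(b_{ij},z)=\chi(c(T_j),z)$ for both values of $i\ne i'$, so the terms of the third and sixth sums come in equal pairs.
The total is therefore even, which contradicts Theorem \ref{van Kampen}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ and $\delta$ be given by Proposition \ref{density}, and let $\sigma$ and $\beta_2$ be given by Lemma \ref{split} for this $\delta$. Put
\[\kappa=\frac1{28},\qquad c=\frac{\rho\kappa}{3\log_2(1/\sigma)},\]
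so that $c\le\rho\kappa/3$. Let $\ell$ be the largest integer with $\sigma^\ell\ge D^{-\rho\kappa/2}$.
If $D_0$ is large enough, then
\begin{equation}\label{depth}
D^c\le2^\ell\le\sigma^{-\ell}\le D^{\kappa/4}.
\end{equation}

The graph $G$ has at most $2n^4/D+n^3\le3n^4/D$ irregular ordered pairs of edges.
Call a bipartite subgraph $H=(A,B,E)$ of $G$ \emph{large} if $\varphi(H)\ge n^{2\rho}D^{-\rho\kappa}$.
By Observation \ref{balanced}, a large subgraph satisfies
\begin{equation}\label{large}
|E|\ge n^2D^{-\kappa}\qquad\text{and}\qquad \irr(E)\le3D^{2\kappa-1}\le D^{-1/2}\le\min(\delta,\beta_2),
\end{equation}
again provided that $D_0$ is large enough.

Suppose that $H=(A,B,E)$ is large and $\rho$-balanced. Proposition \ref{density} gives $\dis(E)\ge\delta$, so Lemma \ref{split} applies with $\beta=D^{-1/2}$.
Let $E',E''$ be the resulting sets, and apply Observation \ref{balanced} to $(A,B,E')$ and to $(A,B,E'')$.
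We obtain two $\rho$-balanced subgraphs $H',H''$ of $H$, which we call its \emph{children}, such that:
\begin{enumerate}
\item both $\varphi(H')$ and $\varphi(H'')$ are at least $\sigma\varphi(H)$;
\item every edge of $H'$ meets at most $n^2D^{-2\kappa}$ edges of $H''$.
\end{enumerate}

The graph $G$ has a bipartite subgraph containing at least half of its edges, and its sides satisfy $|A||B|\le n^2/4$.
Since $4^{1-\rho}\ge2$, Observation \ref{balanced} gives a $\rho$-balanced subgraph $H_0$ of $G$ with $\varphi(H_0)\ge n^{2\rho}D^{-c}$.
Starting from $H_0$, take children for $\ell$ generations.
This is possible because, by (1), each graph that occurs has
\[\varphi\ge\sigma^\ell n^{2\rho}D^{-c}\ge n^{2\rho}D^{-\rho\kappa},\]
and is therefore large.

Choose a uniformly random edge in each of the $2^\ell$ graphs of the last generation, independently.
Any two of these graphs are contained in the two different children of a common ancestor. By (2) and \eqref{large}, their chosen edges meet with probability at most $D^{-\kappa}$.
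By \eqref{depth}, the probability that some two of the chosen edges meet is at most $4^\ell D^{-\kappa}<1$.
Hence $G$ has $2^\ell\ge D^c$ pairwise disjoint edges.
\end{proof}

\section{Adjacent-simple graphs}

To \emph{duplicate} a vertex $v$ of a graph is to add a new vertex $v'$ with the same neighbours as $v$. The vertices $v$ and $v'$ are not joined.
Theorem \ref{turan} follows from the fact that this can be done without increasing the number of pairwise disjoint edges.

\begin{lemma}\label{duplicate}
Let $v$ be a vertex of an adjacent-simple topological graph, and let $e_i=vx_i$, for $1\le i\le h$, be the edges at $v$.
One can add a vertex $v'$ and edges $f_j=v'x_j$ so that:
\begin{enumerate}
\item the edges $f_j$ do not cross each other;
\item $f_j$ does not cross $e_j$, and it crosses each $e_i$ with $i\ne j$ once or twice;
\item $f_j$ crosses every edge not incident to $v$ or $v'$ as many times as $e_j$ does.
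\end{enumerate}
The new drawing is adjacent-simple, and its maximum number of pairwise disjoint edges is the same as that of the old one.
\end{lemma}

\begin{proof}
After a homeomorphism of the plane and a renumbering, we may assume that $v=(0,1)$, and that the drawing meets the rectangle $Q=[-1,1]\times[-1,h+1]$ exactly in the segments from $v$ to the points $(1,i)$, the $i$-th segment lying on $e_i$.

Put $v'=(0,0)$. Let $f_j$ run straight from $v'$ to a point just below $(1,j)$, and then follow $e_j$ closely, on one side of it, to $x_j$.
This gives (1) and (3). At this stage $f_j$ crosses $e_i$ once if $i<j$, and does not cross it if $i\ge j$.

We now add the missing crossings. For a small $\tau>0$, let $\gamma$ be the following simple arc.
It starts at $(0,\tau)$ and runs clockwise along the circle of radius $\tau$ about $v'$ to $(-\tau,0)$.
It then goes straight up to $(-\tau,1)$, and runs clockwise along the circle of radius $\tau$ about $v$ until it has just crossed $e_1$.
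The arc $\gamma$ lies in $Q$, and it crosses the edges in the order
\[f_h,\ f_{h-1},\ \dots,\ f_1,\ e_h,\ e_{h-1},\ \dots,\ e_1.\]
Identify a thin neighbourhood of $\gamma$ with a horizontal strip that has $\gamma$ as its middle line, and in which the edges appear as $2h$ vertical segments.
Replace the segment of each $f_j$ by a path of two segments, with the same ends and with its corner on the middle line, so that the order along the middle line becomes
\[f_h,\ e_h,\ f_{h-1},\ e_{h-1},\ \dots,\ f_1,\ e_1.\]
Within the strip, two edges now cross twice if they appear in opposite orders in the two lists, and do not cross otherwise.
The pairs in opposite orders are exactly the pairs $f_j,e_i$ with $i>j$. This gives (2), and (1) and (3) are unaffected.

Properties (1)--(3) show that the new drawing is adjacent-simple.
Every $f_j$ meets every $e_i$, at $x_j$ if $i=j$ and at a crossing otherwise.
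So if a family of pairwise disjoint edges contains $f_j$, then it contains no other edge at $v$ or $v'$. By (3), it remains pairwise disjoint when $f_j$ is replaced by $e_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{turan}]
Put $r=r(k)$. An adjacent-simple topological graph without $k$ pairwise disjoint edges contains no $K_{r+1}$, so it has at most $t_r(n)$ edges by Tur\'an's theorem.

Conversely, take an adjacent-simple drawing of $K_r$ without $k$ pairwise disjoint edges.
If $n\le r$, keep $n$ of its vertices.
If $n>r$, apply Lemma \ref{duplicate} $n-r$ times. Every complete $r$-partite graph on $n$ vertices with non-empty parts is obtained from $K_r$ by such duplications, including the one with $t_r(n)$ edges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thrackle}]
The drawings in question are the adjacent-simple drawings without two disjoint edges. A triangle is one of them.
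Suppose that $K_4$ had such a drawing. For each of its three perfect matchings, take the union of the interiors of the two edges.
These three sets are connected, because independent edges cross, and pairwise disjoint, because adjacent edges do not. Each of them is joined to all four vertices.
Viewing the drawing as a plane graph with additional vertices at the crossings, we obtain $K_{3,4}$ as a minor of a planar graph, which is impossible.

Hence $r(2)=3$, and by Theorem \ref{turan} the maximum is $t_3(n)=\lfloor n^2/3\rfloor$.
The extremal drawing is built from a triangle by Lemma \ref{duplicate}, and parts (1)--(3) of that lemma show that no two of its edges cross more than twice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGTVW24}
O.~Aichholzer, A.~Garc\'ia, J.~Tejel, B.~Vogtenhuber and A.~Weinberger,
\emph{Twisted ways to find plane structures in simple drawings of complete graphs},
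Discrete Comput. Geom. \textbf{71} (2024), 40--66.

\bibitem{BS23}
E.~Blais and C.~Seth,
\emph{Testing graph properties with the container method},
Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{FPS24}
J.~Fox, J.~Pach and A.~Suk,
\emph{A structure theorem for pseudo-segments and its applications},
Proc. 40th International Symposium on Computational Geometry, 2024.

\bibitem{vK33}
E.~R.~van Kampen,
\emph{Komplexe in euklidischen R\"aumen},
Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

\bibitem{KW82}
D.~J.~Kleitman and K.~J.~Winston,
\emph{On the number of graphs without 4-cycles},
Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{LPS97}
L.~Lov\'asz, J.~Pach and M.~Szegedy,
\emph{On Conway's thrackle conjecture},
Discrete Comput. Geom. \textbf{18} (1997), 369--376.

\bibitem{PT05}
J.~Pach and G.~T\'oth,
\emph{Disjoint edges in topological graphs},
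Combinatorial Geometry and Graph Theory, Lecture Notes in Comput. Sci. 3330, Springer, 2005, 133--140.

\bibitem{PT06}
J.~Pach and G.~T\'oth,
\emph{How many ways can one draw a graph?},
Combinatorica \textbf{26} (2006), 559--576.

\bibitem{Suk13}
A.~Suk,
\emph{Disjoint edges in complete topological graphs},
Discrete Comput. Geom. \textbf{49} (2013), 280--286.

\bibitem{WZ26}
A.~Weinberger and J.~Zeng,
\emph{What induces plane structures in complete graph drawings?},
arXiv:2603.05208, 2026.

\end{thebibliography}

\end{document}
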